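\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{The Measurement-Induced Transition in the Luttinger Liquid at $K=1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the prediction of Garratt, Weinstein and Altman that a weak measurement of the density in the ground state of the Tomonaga--Luttinger liquid, with outcomes drawn from the Born rule, is irrelevant for $K>1/2$ and relevant for $K<1/2$. For $K>1/2$ and small measurement strength $\lambda$, macroscopic density fluctuations have the same limit law before and after the measurement. For $K<1/2$ and any $\lambda>0$, the measurement removes a fraction of their variance that is bounded below independently of $\lambda$, and this happens beyond the length $\lambda^{-1/(1-2K)+o(1)}$. The proof of irrelevance is an induction on scales for the mutual information and uses no replica limit.
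\end{abstract}

\section{Introduction}

\subsection{Weak measurements of the Luttinger liquid}

The ground state of the Tomonaga--Luttinger liquid with parameter $K>0$ defines a Gaussian field $\varphi$ on the real line, taken modulo $2\pi$, with a uniformly distributed additive constant and covariance
\[
\E\,\varphi(x)\varphi(y)=-2K\log|x-y|.
\]
The precise definition is given in Appendix~\ref{app}. Fix an even smooth probability density $\chi$ supported in $[-1,1]$, which serves as the ultraviolet cutoff, and put $\varphi_\chi=\chi*\varphi$. The centered particle density \cite{H81,GWA} is
\begin{equation}\label{eq:n}
n(x)=-\frac1{2\pi}\varphi_\chi'(x)+b\cos\bigl(\varphi_\chi(x)-\kappa x\bigr),
\end{equation}
where $b\ne0$, and $\kappa>0$ is twice the Fermi momentum. Our $\varphi$ is twice the field of \cite{GWA}, and $K=1$ corresponds to free fermions.

Garratt, Weinstein and Altman \cite{GWA} asked what happens to this state when $n$ is measured weakly at every point. A measurement of strength $\lambda>0$ with outcome $y$ formally multiplies the wave function by $\exp(-\frac\lambda4\int(y-n)^2dx)$. By the Born rule, the record of outcomes is therefore the process
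\begin{equation}\label{eq:Y}
dY(x)=\sqrt\lambda\,n(x)\,dx+dW(x),
\end{equation}
where $dW$ is a white noise independent of $\varphi$. The law of $\varphi$ in the measured state is its conditional law given $Y$. We write $\cY(D)$ for the $\sigma$-algebra generated by $dY$ on a Borel set $D$, and $\cY=\cY(\R)$.

For a real function $f\in C_c^\infty(\R)$, the smooth part of the density at scale $L$ is described by
\[
N_L(f)=\frac1{2\pi L}\int_\R\varphi(x)f'(x/L)\,dx .
\]
For every $L$, this is a centered Gaussian variable with variance
\[
\sigma^2(f)=\frac K{4\pi^2}\int_\R|k|\,|\hat f(k)|^2dk,\qquad \hat f(k)=\int_\R f(x)e^{-ikx}dx .
\]
Its variance in the measured state, averaged over the outcomes, is $\sigma^2(f)-\Var\E[N_L(f)\mid\cY]$.

The prediction of \cite{GWA} is that a weak measurement has no effect at large distances if $K>1/2$, and that an arbitrarily weak one has an effect if $K<1/2$. Our main result confirms both statements. Throughout, $\Delta=\min(K,1)$.

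\begin{theorem}\label{th:main}
1. Let $K>1/2$ and $1<a<2\Delta$. There exists $\lambda_0>0$, and for every real $f\in C_c^\infty(\R)$ a constant $C$, such that
\begin{equation}\label{eq:irr}
\Var\E\bigl[G(N_L(f))\mid\cY\bigr]\le C\lambda L^{1-a}
\end{equation}
for all $\lambda\le\lambda_0$, $L\ge1$ and all $1$-Lipschitz functions $G:\R\to\R$. In particular, the conditional law of $N_L(f)$ given $\cY$ converges weakly, in probability, to $\mathcal N(0,\sigma^2(f))$.

2. Let $K<1/2$. There exists $c(K)>0$, depending only on $K$, such that for every $\lambda>0$ and every real $f\in C_c^\infty(\R)$
\begin{equation}\label{eq:rel}
\liminf_{L\to\infty}\Var\E\bigl[N_L(f)\mid\cY\bigr]\ge c(K)\,\sigma^2(f).
\end{equation}
\end{theorem}

\begin{remark}
The direct estimator $\lambda^{-1/2}\int f(x/L)\,dY$ of $N_L(f)$ carries a noise of variance of order $L/\lambda$ for every $K$. The information in \eqref{eq:rel} is extracted by a quadratic functional of the record.
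\end{remark}

The two claims of Theorem~\ref{th:main} are proved in Sections~\ref{sec:irr} and~\ref{sec:rel}.

In \cite{GWA}, the threshold was found by a perturbative renormalization group calculation for an integer number $N\ge2$ of replicas, and then extrapolated to the value $N=1$ that corresponds to the Born rule. Conditioning on one periodic outcome leads instead to the impurity problem of Kane and Fisher \cite{KF}, with threshold $K=1$; see \cite{GWA,SYJ}. Patil and Ludwig \cite{PL} studied Born averages for the critical and tricritical Ising chains by an $\epsilon$-expansion. Khanna, Murciano and Vasseur \cite{KMV} recently proposed a theory of the measured Luttinger liquid in the relevant regime, with multifractal correlations, and tested it numerically. These works rely on field-theoretic arguments and simulations. We know of no earlier proof for either side of the transition at $K=1/2$.

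Theorem~\ref{th:main} is also a statement about statistical reconstruction. Its closest rigorous relative is the theorem of Janson and Mossel \cite{JM}: for a Markov chain on a tree, reconstruction from very noisy observations is governed by the second eigenvalue. On a tree, different branches are conditionally independent, a property that the field $\varphi$ lacks. Garban and Sep\'ulveda \cite{GS} proved that reconstruction of the planar discrete free field from its fractional part is possible at low temperature and impossible at high temperature. Aru and Junnila \cite{AJ} recovered the gradient of a log-correlated field in dimension $d\ge2$ from its imaginary chaos, observed without noise.

\subsection{The crossover length and the measurement record}

The next theorem identifies the length at which a relevant measurement starts to act.

\begin{theorem}\label{th:cross}
Let the strength $\lambda=\lambda_L$ depend on $L$, and let $f\in C_c^\infty(\R)$ be real.

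1. If $K\le1/2$ and $\lambda_L\le L^{2K-1-\epsilon}$ for some $\epsilon>0$, then $\Var\E[G(N_L(f))\mid\cY]\to0$ for every Lipschitz function $G$.

2. If $K<1/2$ and $\lambda_LL^{1-2K}\to\infty$, then \eqref{eq:rel} holds.
\end{theorem}

The transition can also be seen in the record alone. Let $\cY_-$ and $\cY_+$ be generated by the record on the negative and the positive half-line, and let $I$ denote mutual information.

\begin{theorem}\label{th:record}
1. If $K>1/2$, then $I(\cY_-;\cY_+)\le C\lambda$ for all sufficiently small $\lambda$.

2. If $K<1/2$ and $\lambda>0$, then the joint law of the two halves of the record is singular with respect to the product of their laws. In particular, $I(\cY_-;\cY_+)=\infty$.
\end{theorem}

The first claims of these theorems are proved in Section~\ref{sec:irr}, and the second claims in Section~\ref{sec:rel}.

\subsection{Decay of correlations in the measured state}

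All our upper bounds come from one estimate. We regard $\varphi$ as the boundary value of the Neumann free field in the upper half-plane. For a subset $U$ of the closed half-plane, let $\cA(U)$ be the $\sigma$-algebra generated by this field on $U$, modulo $2\pi$ (see Appendix~\ref{app}). For $x\in\R$, put
\[
\cO(x,r)=\cA(\{z:|z-x|\ge r\}).
\]
A real random variable $A$ is \emph{local at $x$} if it is $\cA([x-1,x+1])$-measurable. The influence of the distant field on such a variable, after a measurement on $D$, is
\[
\cV(A;x,r,D)=\Var\Bigl(\E\bigl[A\mid\cO(x,r),\cY(D)\bigr]\Bigm|\cY(D)\Bigr).
\]
We write $\|\cdot\|_p$ for $L^p$ norms, and $M=\sup_x\|n(x)\|_8$.

\begin{theorem}\label{th:decay}
Let $K>0$ and $0<a<2\Delta$. There exist $c_0,C_0>0$, depending only on $K$ and $a$, with the following property. If $R\in[1,\infty]$ and
\begin{equation}\label{eq:small}
\lambda M^2\Bigl(1+\int_1^Rs^{-a}ds\Bigr)\le c_0,
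\end{equation}
then for all $x\in\R$, all Borel sets $D$ and all $A$ local at $x$,
\begin{equation}\label{eq:decay}
\|\cV(A;x,r,D)\|_2\le C_0\|A\|_8^2\,r^{-a},\qquad 1\le r\le R.
\end{equation}
\end{theorem}

Condition \eqref{eq:small} can hold with $R=\infty$ only if $a>1$, and such an exponent $a$ is available exactly when $K>1/2$.

\begin{corollary}\label{cor:two}
Let $1<a<2\Delta$, and let \eqref{eq:small} hold with $R=\infty$. If $A$ is local at $x$, $B$ is local at $y$, and $|x-y|\ge6$, then
\[
\|\Cov(A,B\mid\cY)\|_2\le9C_0\|A\|_8\|B\|_8\,|x-y|^{-a}.
\]
\end{corollary}

Here $a$ may be taken arbitrarily close to $2\Delta$, which is the decay exponent of the density correlations before the measurement.

\begin{remark}
Theorem~\ref{th:decay}, Corollary~\ref{cor:two} and the first claims of Theorems~\ref{th:main}--\ref{th:record} do not use the form \eqref{eq:n} of the density. They hold for every measurable process $n$ such that $n(x)$ is local at $x$ and $M<\infty$. In particular, higher harmonics may be included.
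\end{remark}

Theorem~\ref{th:decay} and Corollary~\ref{cor:two} are proved in Subsection~\ref{ss:ind}.

\subsection{Structure of the paper}

Subsections~\ref{ss:rad} and~\ref{ss:filt} collect the facts we need about the free field and about filtering. In Subsection~\ref{ss:chain} we cut the half-plane into concentric half-annuli. We show that \eqref{eq:decay} holds if the record inside each half-annulus carries little information about the field near its two bounding arcs. In Subsection~\ref{ss:ind} we bound this information by means of \eqref{eq:decay} at smaller scales, which closes an induction. Section~\ref{sec:irr} derives the upper bounds. Section~\ref{sec:rel} constructs the estimator for $K<1/2$. Section~\ref{sec:end} lists the cases that remain open.

\section{Proof of Theorem \ref{th:decay} and Corollary \ref{cor:two}}

\subsection{The radial process}\label{ss:rad}

In the polar coordinates $z=e^{t+i\theta}$, the field is encoded by a stationary reversible Markov process
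\[
Z_t=(\omega_t,\xi_1(t),\xi_2(t),\dots),\qquad t\in\R,
\]
with independent components (see Appendix~\ref{app}). The process $\omega$ is a Brownian motion on $\R/2\pi\Z$ with variance $2K$ per unit time, and $\xi_k$ is an Ornstein--Uhlenbeck process with covariance $e^{-k|t-t'|}$. Moreover,
\begin{equation}\label{eq:annulus}
\cA(\{e^s\le|z|\le e^t\})=\sigma(Z_u:s\le u\le t),\qquad -\infty\le s<t\le\infty.
\end{equation}
The same holds around any other real point.

Let $\mu$ be the law of $Z_0$, let $P_t$ be the semigroup of $Z$, and let $p_t$ be its kernel with respect to $\mu$. The eigenvalues of $P_t$ are the numbers $\exp(-t(Kl^2+\sum_kkl_k))$, where $l\in\Z$ and $(l_k)$ is a finitely supported sequence of nonnegative integers. Thus the spectral gap is $\Delta$. If $F$ depends only on $(Z_u)_{u\le s}$, then
\begin{equation}\label{eq:gap}
\Var\E\bigl[F\mid(Z_u)_{u\ge s+t}\bigr]\le e^{-2\Delta t}\Var F,\qquad t\ge0.
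\end{equation}

We also use hypercontractivity: for $1<p<q<\infty$ and all sufficiently large $t$, the operators $P_t$ and $P_t\otimes P_t$ are contractions from $L^p$ to $L^q$. This is due to Nelson \cite{N} for the Ornstein--Uhlenbeck factors and to Weissler \cite{W} for the circle, and it is preserved under products.

\begin{lemma}\label{lem:prior}
1. For every $2\le p<\infty$ and all sufficiently large $t$,
\[
\|p_t-1\|_{L^p(\mu\otimes\mu)}\le C_pe^{-\Delta t}.
\]

2. There exists $T_0$ with the following property. If bounded variables $F_1,\dots,F_k\ge0$ depend on $Z$ over compact time intervals at mutual distances at least $T_0$, then $\E\prod_iF_i\le\prod_i\|F_i\|_2$.
\end{lemma}

The second claim is a version of the checkerboard estimate of Guerra, Rosen and Simon \cite{GRS}.

\begin{proof}
For $t\ge1$, the list of eigenvalues gives
\[
\|p_t-1\|_2^2=\sum_{l\in\Z}e^{-2Kl^2t}\prod_{k\ge1}(1-e^{-2kt})^{-1}-1\le Ce^{-2\Delta t}.
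\]
We have $p_t-1=(P_s\otimes P_s)(p_{t-2s}-1)$. Hypercontractivity, with $s$ fixed and large, proves the first claim.

Let $F_i$ depend on the interval $[s_i,t_i]$, with the intervals listed in increasing order. Define the operator
\[
(\mathsf M_ig)(z)=\E[F_i\,g(Z_{t_i})\mid Z_{s_i}=z].
\]
By H\"older's inequality, its norm from $L^4(\mu)$ to $L^{4/3}(\mu)$ is at most $\|F_i\|_2$. The Markov property gives
\[
\E\prod_iF_i=\int\mathsf M_1P_{s_2-t_1}\mathsf M_2\cdots P_{s_k-t_{k-1}}\mathsf M_k1\,d\mu .
\]
It suffices to choose $T_0$ so that $P_t:L^{4/3}\to L^4$ is a contraction for $t\ge T_0$.
\end{proof}

For $r\ge2$, introduce the \emph{separator}
\[
X(r)=\bigl(Z_t:\log(r-1)\le t\le\log(r+1)\bigr).
\]
Each $n(y)$ is local at $y$, and the noise is independent on disjoint sets. Hence the Markov property of $Z$ shows that, given $X(r)$, the $\sigma$-algebras
\begin{equation}\label{eq:markov}
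\begin{gathered}
\cA(\{|z|\le r+1\})\vee\cY(D\cap\{|y|<r\}),\\
\cO(0,r-1)\vee\cY(D\cap\{|y|\ge r\})
\end{gathered}
\end{equation}
are independent. In particular, if $A$ is local at $0$, then
\begin{equation}\label{eq:screen}
\E[A\mid\cO(0,r-1),\cY(D)]=\E[A\mid X(r),\cY(D)].
\end{equation}

\subsection{Two identities from filtering theory}\label{ss:filt}

Let $D$ be a bounded Borel set and put $D_x=D\cap(-\infty,x)$. We read the record on $D$ from left to right.

Duncan's theorem \cite{D} applies to any signal of finite mean energy that is independent of the noise. It states that
\[
I(\varphi;\cY(D))=\frac\lambda2\int_D\E\bigl(n(x)-\E[n(x)\mid\cY(D_x)]\bigr)^2dx.
\]
Let $X$ be a function of the field. Apply the theorem conditionally on $X$ and subtract. By the chain rule for information and the Pythagorean theorem,
\begin{equation}\label{eq:duncan}
I(X;\cY(D))=\frac\lambda2\int_D\E\bigl(\E[n(x)\mid X,\cY(D_x)]-\E[n(x)\mid\cY(D_x)]\bigr)^2dx.
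\end{equation}
The integrand is at most $M^2$. If $X$ is $\cO(x,r)$-measurable, it is also at most $\E\,\cV(n(x);x,r,D_x)$.

Next, let $F\in L^4$ be a real function of the field, and let $D'$ be disjoint from $D$. The filtering equation of Fujisaki, Kallianpur and Kunita \cite{FKK} states that the martingale $\E[F\mid\cY(D'\cup D_x)]$ has integrand $\sqrt\lambda\,1_D(x)\Cov(F,n(x)\mid\cY(D'\cup D_x))$ with respect to the innovation Brownian motion. By the It\^o isometry,
\begin{equation}\label{eq:fkk}
\begin{aligned}
\Var\E[F\mid\cY(D'\cup D)]={}&\Var\E[F\mid\cY(D')]\\
&+\lambda\int_D\bigl\|\Cov\bigl(F,n(x)\mid\cY(D'\cup D_x)\bigr)\bigr\|_2^2\,dx.
\end{aligned}
\end{equation}

\subsection{A chain of separators}\label{ss:chain}

Fix a Borel set $D$, a number $T\ge2$ and an integer $m\ge2$. Put $r_j=e^{jT}$ and $X_j=X(r_j)$. For $1\le j\le m$, let $Y_j$ be the record on $D\cap\{r_j\le|y|<r_{j+1}\}$. Let $Y_0$ and $Y_{m+1}$ be the records on $D\cap\{|y|<r_1\}$ and $D\cap\{|y|\ge r_{m+1}\}$. The time intervals of consecutive separators are at distance at least $T-1$.

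\begin{proposition}\label{prop:chain}
Let $0<a<2\Delta$. There exist $T\ge2$ and $\iota>0$, depending only on $K$ and $a$, such that the inequalities
\begin{equation}\label{eq:info}
I\bigl((X_j,X_{j+1});Y_j\bigr)\le\iota,\qquad 1\le j\le m,
\end{equation}
imply, for every $A$ local at $0$ and every $r\ge r_{m+1}$,
\[
\|\cV(A;0,r,D)\|_2\le3\|A\|_8^2\,e^{-aT(m-1)}.
\]
\end{proposition}

The proof exchanges parts of two conditionally independent copies of the chain, in the spirit of cluster swapping \cite{S}. The cross-ratios that appear are those of Birkhoff's contraction coefficient, which Atar and Zeitouni \cite{AZ} used to prove stability of filters. We cannot bound them uniformly, so we estimate them along the two sampled paths.

\begin{proof}
Fix $a'\in(a,2\Delta)$ and put
\[
\eta=1-a/a',\qquad\eps=\tfrac12e^{-a'T/2},\qquad\delta=e^{-1000T/\eta}.
\]

\medskip\noindent\textbf{The transition densities are close to one}

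Let $\mu_j$ and $\nu_j$ be the laws of $X_j$ and $Y_j$, and let $\Pi_j=\mu_j\otimes\mu_{j+1}\otimes\nu_j$. The pair $(X_j,X_{j+1})$ has a density $k_j$ with respect to $\mu_j\otimes\mu_{j+1}$. This density is $p_t$, for some $t\ge T-1$, evaluated at the last point of the path $X_j$ and the first point of $X_{j+1}$.

The information in \eqref{eq:info} is the relative entropy of the law of $(X_j,X_{j+1},Y_j)$ with respect to $k_j\Pi_j$. Hence this law has a density $q_j$ with respect to $\Pi_j$, and Pinsker's inequality gives $\|q_j-k_j\|_{L^1(\Pi_j)}\le\sqrt{2\iota}$. Fix a finite nonnegative version of $q_j$ and put
\[
\Omega_j=\{|q_j-1|>\eps\}.
\]
By Lemma~\ref{lem:prior} and the Markov and Cauchy--Schwarz inequalities, for large $T$,
\begin{gather*}
\Pi_j(\Omega_j)\le\Bigl(\frac{2C_pe^{-\Delta(T-1)}}\eps\Bigr)^p+\frac{2\sqrt{2\iota}}\eps,\\
\int_{\Omega_j}q_j\,d\Pi_j\le2\,\Pi_j(\Omega_j)^{1/2}+\sqrt{2\iota}.
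\end{gather*}
Choose $p$ with $p(\Delta-a'/2)>2000/\eta$, then $T\ge T_0+2$ large, and then $\iota$ small. We obtain
\begin{equation}\label{eq:Omega}
\Pi_j(\Omega_j)\le\delta,\qquad\P\bigl((X_j,X_{j+1},Y_j)\in\Omega_j\bigr)\le\delta .
\end{equation}
These choices depend only on $K$ and $a$.

\medskip\noindent\textbf{Exchanging two copies}

By \eqref{eq:markov}, the conditional law of $X=(X_1,\dots,X_{m+1})$ given $\cY(D)$ is proportional to
\begin{equation}\label{eq:post}
\prod_{j=1}^mq_j(x_j,x_{j+1},Y_j)\cdot\P(dx_1\mid Y_0)\prod_{j=2}^m\mu_j(dx_j)\;\P(dx_{m+1}\mid Y_{m+1}).
\end{equation}
Let $X'$ be a copy of $X$, conditionally independent of $X$ given $\cY(D)$. In this step, $\langle\cdot\rangle$ denotes expectation given $\cY(D)$. Put
\[
u=\E[A\mid X_1,Y_0],\qquad v=\E[A\mid X_{m+1},\cY(D)],
\]
and let $u',v'$ be the same functions of $X'$. By \eqref{eq:markov}, $v=\E[u\mid X_{m+1},\cY(D)]$. Therefore
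\begin{equation}\label{eq:uv}
\langle(v-v')^2\rangle=\langle(u-u')(v-v')\rangle .
\end{equation}

Omitting the argument $Y_j$, define
\begin{gather*}
\alpha_j=q_j(X_j,X_{j+1})\,q_j(X_j',X_{j+1}'),\qquad
\beta_j=q_j(X_j,X_{j+1}')\,q_j(X_j',X_{j+1}),\\
\tau_j=\frac{|\alpha_j-\beta_j|}{\alpha_j+\beta_j}\in[0,1],\qquad\tau=\prod_{j=1}^m\tau_j,
\end{gather*}
with $0/0=0$. For $s\in\{\pm1\}^{m+1}$, exchange $X_j$ and $X_j'$ whenever $s_j=-1$. By \eqref{eq:post}, the pair $(X,X')$ has conditional density proportional to $\prod_j\alpha_j$ with respect to a measure that this exchange preserves. The exchange multiplies $(u-u')(v-v')$ by $s_1s_{m+1}$, interchanges $\alpha_j$ and $\beta_j$ when $s_j\ne s_{j+1}$, and preserves $\tau$.

Average over $s$. In the integral of $(u-u')(v-v')$, the density $\prod_j\alpha_j$ is replaced by $\prod_j(\alpha_j-\beta_j)/2$. In the integral of $|u-u'||v-v'|\tau$, it is replaced by $\prod_j(\alpha_j+\beta_j)/2$. The second integrand is then the modulus of the first, so
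\[
\langle(u-u')(v-v')\rangle\le\langle|u-u'|\,|v-v'|\,\tau\rangle .
\]
Together with \eqref{eq:uv} and the Cauchy--Schwarz inequality, this gives
\[
\Var(v\mid\cY(D))=\tfrac12\langle(v-v')^2\rangle\le\tfrac12\langle(u-u')^2\tau^2\rangle .
\]
For $r\ge r_{m+1}$, formula \eqref{eq:screen} and Jensen's inequality show that $\cV(A;0,r,D)$ is at most the left-hand side. By H\"older's inequality,
\begin{equation}\label{eq:Vtau}
\|\cV(A;0,r,D)\|_2\le2\|A\|_8^2\,\|\tau\|_8^2 .
\end{equation}

\medskip\noindent\textbf{Exceptional events for one copy}

For $1\le j\le m-1$, put
\[
\zeta_j=\int q_j(X_j,x,Y_j)\,q_{j+1}(x,X_{j+2},Y_{j+1})\,\mu_{j+1}(dx).
\]
Let $E_j$ be the event that at least one of the following occurs:
\begin{enumerate}
\item[(a)] $(X_i,X_{i+1},Y_i)\in\Omega_i$ for $i=j$ or $i=j+1$;
\item[(b)] $\mu_{j+1}\{x:(X_j,x,Y_j)\in\Omega_j\}>\delta^{1/2}$;
\item[(c)] $\zeta_j<\delta^{1/4}$.
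\end{enumerate}
By \eqref{eq:Omega}, case (a) has probability at most $2\delta$. The set in (b) has $\Pi_j$-measure at most $\delta^{1/2}$, and $q_j\le2$ outside $\Omega_j$. So (b) without (a) has probability at most $2\delta^{1/2}$. Finally, $\zeta_j$ is the density of $(X_j,X_{j+2},Y_j,Y_{j+1})$ with respect to the product of the four marginal laws. So (c) has probability at most $\delta^{1/4}$. Altogether, $\P(E_j)\le5\delta^{1/4}$.

Call $J\subset\{1,\dots,m-1\}$ \emph{sparse} if its elements differ by at least $3$. For sparse $J$, the events $E_j$, $j\in J$, depend on the noise on disjoint sets, and on $Z$ over intervals at mutual distances at least $T-1\ge T_0$. Apply the second claim of Lemma~\ref{lem:prior} to the variables $\P(E_j\mid Z)$, whose $L^2$ norms are at most $\P(E_j)^{1/2}$. This gives
\begin{equation}\label{eq:sparse}
\P\Bigl(\bigcap_{j\in J}E_j\Bigr)\le(4\delta^{1/8})^{|J|}.
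\end{equation}
The same bound holds for the events $E_j'$ defined with $X'$ in place of $X$, since $X$ and $X'$ have the same joint law with the record.

\medskip\noindent\textbf{Exceptional events for two copies}

For $1\le j\le m-1$, put
\[
H_j=\bigl\{(X_j,X_{j+1}',Y_j)\in\Omega_j\bigr\}\setminus(E_j\cup E_j'),
\]
and define $H_j'$ by interchanging the copies. Let $J$ be sparse. Condition on $\cY(D)$, on $X$, and on all $X_i'$ with $i-1\notin J$. By \eqref{eq:post}, the remaining variables $X_{j+1}'$, $j\in J$, are then independent. Their densities with respect to $\mu_{j+1}$ are
\[
x\mapsto q_j(X_j',x,Y_j)\,q_{j+1}(x,X_{j+2}',Y_{j+1})/\zeta_j' .
\]
Among these variables, $H_j$ involves only $X_{j+1}'$.

On $H_j$ the event $E_j'$ fails, so the density at $X_{j+1}'$ is at most $4\delta^{-1/4}$. The event $E_j$ also fails, so $X_{j+1}'$ lies in a set of $\mu_{j+1}$-measure at most $\delta^{1/2}$ that is fixed by the conditioning. Hence the events $H_j$, $j\in J$, are conditionally independent, with conditional probabilities at most $4\delta^{1/4}$. It follows that \eqref{eq:sparse} holds for the families $(H_j)$ and $(H_j')$ as well.

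\medskip\noindent\textbf{Counting the exceptional scales}

Call $j\le m-1$ \emph{bad} if one of $E_j,E_j',H_j,H_j'$ occurs. If $j$ is not bad, all four values of $q_j$ in $\alpha_j$ and $\beta_j$ lie in $[1-\eps,1+\eps]$, and $\tau_j\le2\eps$. Thus, if fewer than $\eta(m-1)$ indices are bad,
\[
\tau\le(2\eps)^{(1-\eta)(m-1)}=e^{-aT(m-1)/2}.
\]
Otherwise, splitting the indices by their residue modulo $3$, we find a sparse set of size at least $\eta(m-1)/12$ on which all events of one of the four families occur. By \eqref{eq:sparse}, this has probability at most
\[
4\cdot2^{m-1}(4\delta^{1/8})^{\eta(m-1)/12}\le4\,(3e^{-10T})^{m-1}\le4e^{-8T(m-1)}.
\]
Since $a<2$, we get $\E\tau^8\le5e^{-4aT(m-1)}$. Substitution into \eqref{eq:Vtau} proves the proposition.
\end{proof}

\subsection{The induction on scales}\label{ss:ind}

\begin{proof}[Proof of Theorem~\ref{th:decay}]
Take $T$ and $\iota$ from Proposition~\ref{prop:chain}, and put
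\[
C_0=3e^{6T},\qquad c_0=\iota/(2C_0).
\]
For $r<r_3$, inequality \eqref{eq:decay} follows from the trivial bound $\|\cV\|_2\le\|A\|_8^2$. Let $r_3\le r\le R$. Assume that \eqref{eq:decay} is known for all radii in $[1,r/2]$ and for all $x$, $D$ and $A$. It suffices to deduce it for the radius $r$. The law of the field is translation invariant, and we use only the locality of $n$ and the bound $M$. So we may take $x=0$.

Choose $m\ge2$ with $r_{m+1}\le r<r_{m+2}$. We check \eqref{eq:info} for $1\le j\le m$. For $r_j\le|y|<r_{j+1}$, let $d(y)\le r/2$ be the distance from $y$ to $\{\pm r_j,\pm r_{j+1}\}$. Each value of $d$ is taken at most four times. If $d(y)\ge2$, then the half-annuli of $X_j$ and $X_{j+1}$ lie at distance at least $d(y)-1$ from $y$. Hence $(X_j,X_{j+1})$ is $\cO(y,d(y)-1)$-measurable. By the induction hypothesis, the integrand of \eqref{eq:duncan} at $y$ is at most $C_0M^2(d(y)-1)^{-a}$. Therefore
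\[
I\bigl((X_j,X_{j+1});Y_j\bigr)\le2\lambda M^2\Bigl(2+C_0\int_1^Rs^{-a}ds\Bigr)\le2C_0c_0=\iota .
\]
Proposition~\ref{prop:chain} now yields
\[
\|\cV(A;0,r,D)\|_2\le3\|A\|_8^2\,e^{3aT}r_{m+2}^{-a}\le C_0\|A\|_8^2\,r^{-a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Put $r=|x-y|/3\ge2$ and
\[
\tilde A=\E[A\mid\cO(x,r),\cY],\qquad\tilde B=\E[B\mid\cO(y,r),\cY].
\]
The variable $B$ is $\cO(x,r)$-measurable. By \eqref{eq:screen}, $\tilde A$ depends only on the record and on the field in $\{r\le|z-x|\le r+2\}$, so it is measurable with respect to $\cO(y,r)\vee\cY$. Consequently,
\[
\Cov(A,B\mid\cY)=\Cov(\tilde A,B\mid\cY)=\Cov(\tilde A,\tilde B\mid\cY).
\]
The square of the right-hand side is at most $\cV(A;x,r,\R)\,\cV(B;y,r,\R)$. The claim follows from the Cauchy--Schwarz inequality and \eqref{eq:decay}.
\end{proof}

\section{Proof of the first claims of Theorems \ref{th:main}, \ref{th:cross} and \ref{th:record}}\label{sec:irr}

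Let $f$ be supported in $[-\ell,\ell]$ with $\ell\ge1$. Let $G$ be $1$-Lipschitz; we may assume $G(0)=0$. Put $F=G(N_L(f))$. In this section, constants do not depend on $L$, $\lambda$, $x$, $D$ or $G$.

If $F_0$ is $\cO(x,r)$-measurable, then
\[
\Cov(F_0,n(x)\mid\cY(D))^2\le\E[F_0^2\mid\cY(D)]\;\cV(n(x);x,r,D).
\]
Thus, under condition \eqref{eq:small},
\begin{equation}\label{eq:far}
\|\Cov(F_0,n(x)\mid\cY(D))\|_2\le C\|F_0\|_4\,r^{-a/2},\qquad1\le r\le R.
\end{equation}

\begin{lemma}\label{lem:cov}
Let $0<a<2\Delta$, and let \eqref{eq:small} hold with $R=L\ge1$. Then for all $x$ and $D$,
\[
\|\Cov(F,n(x)\mid\cY(D))\|_2\le CL^{-a/2}.
\]
\end{lemma}

\begin{proof}
Write $N_L(f)=\varphi(\gamma)$, where $\gamma(y)=(2\pi L)^{-1}f'(y/L)$. For $r\ge1$, obtain $\gamma_r$ from $\gamma$ by moving its restriction to $(x-r,x+r)$ a distance $2r$ to the right. Then $\gamma_r$ has integral zero, and $F_r=G(\varphi(\gamma_r))$ is $\cO(x,r)$-measurable.

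The difference $\gamma-\gamma_r$ has integral zero, is bounded by $C/L$, and is supported in an interval of length $4r$. In computing the variance of $\varphi(\gamma-\gamma_r)$, we may therefore replace $\log|y-y'|$ by $\log(|y-y'|/r)$. This variance is at most $Cr^2/L^2$, and hence $\|F-F_r\|_4\le Cr/L$.

Let $2^k\le L<2^{k+1}$ and decompose
\[
F=(F-F_1)+\sum_{i=0}^{k-1}(F_{2^i}-F_{2^{i+1}})+F_{2^k}.
\]
We treat the first term by H\"older's inequality and the others by \eqref{eq:far}. Since $a<2$, the total is at most
\[
\frac CL+C\sum_{i=0}^k\frac{2^i}L\,2^{-ia/2}\le CL^{-a/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first claim of Theorem~\ref{th:main}]
Since $a>1$, we can choose $\lambda_0$ so that \eqref{eq:small} holds with $R=\infty$ for $\lambda\le\lambda_0$. For $|x|\ge2\ell L$, the variable $F$ is $\cO(x,|x|/2)$-measurable. Combining \eqref{eq:far} with Lemma~\ref{lem:cov}, we obtain, for all $x$ and $D$,
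\[
\|\Cov(F,n(x)\mid\cY(D))\|_2^2\le C(L+|x|)^{-a}.
\]
By \eqref{eq:fkk}, $\Var\E[F\mid\cY([-s,s])]\le C\lambda L^{1-a}$ for every $s$. Martingale convergence as $s\to\infty$ gives \eqref{eq:irr}. Applying \eqref{eq:irr} to a countable convergence-determining family of bounded Lipschitz functions, we get the convergence of the conditional laws.
\end{proof}

\begin{proof}[Proof of the first claim of Theorem~\ref{th:cross}]
Choose $a\in(0,2K)$ with $a>2K-\epsilon$. Then $a<1$ and $\lambda_LL^{1-a}\to0$. So \eqref{eq:small} holds with $R=L$ for large $L$.

Fix $s>\ell$, and let $D=(-sL-1,sL+1)$ and $D'=\R\setminus D$. The record on $D'$ is determined by $\cO(0,sL)$ and the noise. By \eqref{eq:gap},
\[
\Var\E[F\mid\cY(D')]\le(\ell/s)^{2\Delta}\sigma^2(f).
\]
Formula \eqref{eq:fkk} and Lemma~\ref{lem:cov} give
\[
\Var\E[F\mid\cY]\le(\ell/s)^{2\Delta}\sigma^2(f)+Cs\lambda_LL^{1-a}.
\]
Let $L\to\infty$ and then $s\to\infty$.
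\end{proof}

\begin{proof}[Proof of the first claim of Theorem~\ref{th:record}]
Fix $a\in(1,2\Delta)$, and let \eqref{eq:small} hold with $R=\infty$. The left half of the record is determined by $\cA((-\infty,1])$ and the noise on the negative half-line. For $x\ge2$ we have $\cA((-\infty,1])\subset\cO(x,x-1)$. By the data processing inequality, \eqref{eq:duncan} and \eqref{eq:decay},
\[
I(\cY_-;\cY([0,s]))\le\frac{\lambda M^2}2\Bigl(2+C_0\int_1^\infty r^{-a}dr\Bigr).
\]
The left-hand side increases to $I(\cY_-;\cY_+)$ as $s\to\infty$.
\end{proof}

\section{Proof of the second claims of Theorems \ref{th:main}, \ref{th:cross} and \ref{th:record}}\label{sec:rel}

In this section $K<1/2$, and all limits are taken along sequences with
\begin{equation}\label{eq:regime}
L\to\infty,\qquad\lambda L^{1-2K}\to\infty .
\end{equation}
A fixed $\lambda$ is allowed. So the second claim of Theorem~\ref{th:main} is a special case of the second claim of Theorem~\ref{th:cross}.

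\subsection{The oscillating part of the record}

For $g\in C_c^\infty(\R)$, put
\begin{gather*}
V_L(g)=L^K\int g(x)e^{i\varphi_\chi(Lx)}dx,\\
\tilde V_L(g)=\frac{2L^{K-1}}{b\sqrt\lambda}\int g(x/L)e^{i\kappa x}\,dY(x).
\end{gather*}
The first expression is the usual approximation of imaginary multiplicative chaos \cite{JSW}. We need only its moments up to order four, which we compute directly.

Let $\Lambda=\chi*\chi*\log|\cdot|$ and $c_\chi=e^{2K\Lambda(0)}$. For signs $e_1,\dots,e_{2p}$ with zero sum,
\begin{equation}\label{eq:moments}
\E\prod_{j=1}^{2p}e^{ie_j\varphi_\chi(x_j)}=c_\chi^p\prod_{j<k}e^{2Ke_je_k\Lambda(x_j-x_k)} .
\end{equation}
Here $e^{\Lambda(x)}$ is comparable to $1+|x|$, and $e^{\Lambda(x)}/|x|\to1$ at infinity. As $2K<1$, it follows that
\begin{equation}\label{eq:two}
L^{2K}\E\,e^{i\varphi_\chi(Lx)-i\varphi_\chi(Ly)}\to c_\chi|x-y|^{-2K}\quad\text{in }L^1_{\mathrm{loc}}(\R^2).
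\end{equation}

For four points with signs $+,+,-,-$, put $d_{jk}=1+L|x_j-x_k|$. Suppose that $d_{13}$ is the smallest of $d_{13},d_{14},d_{23},d_{24}$. The triangle inequality then gives $d_{12}\le2d_{23}$ and $d_{34}\le2d_{14}$. The other cases are symmetric, so always
\[
\frac{d_{12}d_{34}}{d_{13}d_{14}d_{23}d_{24}}\le\frac4{d_{13}d_{24}}+\frac4{d_{14}d_{23}} .
\]
Hence the moment \eqref{eq:moments} at the points $Lx_1,\dots,Lx_4$, multiplied by $L^{4K}$, is bounded by the locally integrable function
\begin{equation}\label{eq:four}
C\bigl(|x_1-x_3||x_2-x_4|\bigr)^{-2K}+C\bigl(|x_1-x_4||x_2-x_3|\bigr)^{-2K}.
\end{equation}

\begin{lemma}\label{lem:V}
The variables $V_L(g)$ are centered and bounded in $L^4$, and $\|\tilde V_L(g)-V_L(g)\|_2\to0$.
\end{lemma}

\begin{proof}
The mean vanishes because the additive constant of $\varphi$ is uniform. The bound in $L^4$ follows from \eqref{eq:four}. By \eqref{eq:n} and \eqref{eq:Y},
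\begin{align*}
\tilde V_L(g)-V_L(g)={}&L^K\int g(x)e^{2i\kappa Lx-i\varphi_\chi(Lx)}dx\\
&-\frac{L^{K-1}}{\pi b}\int g(x/L)e^{i\kappa x}\varphi_\chi'(x)\,dx\\
&+\frac{2L^{K-1}}{b\sqrt\lambda}\int g(x/L)e^{i\kappa x}dW(x).
\end{align*}
The second moment of the first term tends to zero by \eqref{eq:two} and the Riemann--Lebesgue lemma. The process $\varphi_\chi'$ is stationary, with the bounded spectral density $2\pi K|k||\hat\chi(k)|^2$. So the second term has second moment $O(L^{2K-1})$. The third has second moment $O(\lambda^{-1}L^{2K-1})$.
\end{proof}

\subsection{A quadratic estimator}

As in the work of Aru and Junnila \cite{AJ}, increments of the field are detected by pairing the chaos with its complex conjugate. Fix a smooth function $g\ge0$, not identically zero, supported in $[1,2]$. Put $h(x)=g(-x)$, $g_s=g(\cdot-s)$ and $h_s=h(\cdot-s)$. The function
\[
w(x)=g(x)\int\frac{h(y)\,dy}{|x-y|^{2K}}-h(x)\int\frac{g(y)\,dy}{|x-y|^{2K}}
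\]
is smooth, compactly supported and not identically zero, and its integral vanishes.

\begin{lemma}\label{lem:est}
There exists $c_1>0$, depending only on $K$ and $g$, such that for every real $f\in C_c^\infty(\R)$,
\[
\liminf\Var\E[N_L(f)\mid\cY]\ge c_1\int_\R|\hat w(k)|^2|\hat f(k)|^2dk .
\]
\end{lemma}

\begin{proof}
For a real $\psi\in C_c(\R)$, consider
\[
\Xi_L=\int\psi(s)\,V_L(g_s)\overline{V_L(h_s)}\,ds .
\]

\medskip\noindent\textbf{Reduction to Gaussian moments}

By Lemma~\ref{lem:V}, the difference $V_L(g_s)-\E[V_L(g_s)\mid\cY]$ tends to zero in $L^2$ and is bounded in $L^4$. So it tends to zero in $L^3$, and the same is true for $h_s$. Hence $V_L(g_s)\overline{V_L(h_s)}$ is within $o(1)$ of a $\cY$-measurable variable in $L^{3/2}$. The moment bounds are uniform in $s$, so by dominated convergence $\Xi_L$ has the same property.

The variable $N_L(f)-\E[N_L(f)\mid\cY]$ is bounded in $L^3$ and orthogonal to $\cY$-measurable variables. Since $N_L(f)$ is centered, we obtain
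\begin{equation}\label{eq:CS}
|\E N_L(f)\Xi_L|^2\le\Var\E[N_L(f)\mid\cY]\cdot\E|\Xi_L-\E\Xi_L|^2+o(1).
\end{equation}

\medskip\noindent\textbf{The correlation with $N_L(f)$}

Put
\[
u(x)=-\frac K\pi\int\log|x-t|\,f'(t)\,dt,\qquad\text{so that}\quad|\hat u|=K|\hat f| .
\]
The covariance of $N_L(f)$ with $\varphi_\chi(Lx)-\varphi_\chi(Ly)$ converges to $u(x)-u(y)$ locally uniformly. Gaussian integration by parts and \eqref{eq:two} give
\begin{align*}
\E N_L(f)\Xi_L&\to ic_\chi\iiint\psi(s)g_s(x)h_s(y)\frac{u(x)-u(y)}{|x-y|^{2K}}\,dx\,dy\,ds\\
&=ic_\chi\int\psi(s)\int u(x+s)w(x)\,dx\,ds .
\end{align*}

\medskip\noindent\textbf{The variance of the estimator}

By \eqref{eq:moments}, \eqref{eq:four} and dominated convergence,
\[
\E|\Xi_L-\E\Xi_L|^2\to c_\chi^2\iint\psi(s)\psi(s')\Gamma(s'-s)\,ds\,ds',
\]
where
\[
\Gamma(s)=\int_{\R^4}\frac{g(x)h(y)g_s(x')h_s(y')}{|x-y|^{2K}|x'-y'|^{2K}}
\left(\left|\frac{(x-y')(y-x')}{(x-x')(y-y')}\right|^{2K}-1\right).
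\]
The function $\Gamma$ is locally bounded by \eqref{eq:four}. The identity
\[
(x-y')(y-x')=(x-x')(y-y')-(x-y)(x'-y')
\]
shows that $\Gamma(s)=O(s^{-2})$ at infinity. Thus $\Gamma\in L^1(\R)$, and the limit above is at most $c_\chi^2C_1\|\psi\|_2^2$, where $C_1=1+\|\Gamma\|_1$.

Substitute both limits into \eqref{eq:CS} and take the supremum over $\psi$ with $\|\psi\|_2=1$. We obtain
\[
\liminf\Var\E[N_L(f)\mid\cY]\ge\frac1{C_1}\int\Bigl(\int u(x+s)w(x)\,dx\Bigr)^2ds .
\]
By Plancherel's theorem, this is the claim with $c_1=K^2/(2\pi C_1)$.
\end{proof}

\begin{proof}[Proof of the second claim of Theorem~\ref{th:cross}]
The quadratic forms $Q_L(f)=\Var\E[N_L(f)\mid\cY]$ satisfy $0\le Q_L\le\sigma^2$. They are translation invariant. Indeed, the field $\varphi(\cdot+s)-\kappa s$ has the same law as $\varphi$, and its density is $n(\cdot+s)$.

Take a sequence of $L$ that realizes the lower limit in \eqref{eq:rel} for a given test function. By a diagonal argument, we may assume that $Q_L(f)$ converges to some $Q(f)$ for all $f$. The form $Q$ is translation invariant and bounded by $\sigma^2$. Hence
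\[
Q(f)=\frac K{4\pi^2}\int\mathfrak m(k)\,|k|\,|\hat f(k)|^2dk
\]
for an even measurable function $\mathfrak m$ with values in $[0,1]$.

For $t>0$, we have $N_L(f(\cdot/t))=N_{tL}(f)$, and \eqref{eq:regime} remains true when $L$ is replaced by $tL$. The form $f\mapsto Q(f(\cdot/t))$ has multiplier $\mathfrak m(k/t)$. By Lemma~\ref{lem:est},
\[
\mathfrak m(k/t)\ge\frac{4\pi^2c_1}K\,\frac{|\hat w(k)|^2}{|k|}\quad\text{for almost every }k.
\]
On some interval in $(0,\infty)$, the right-hand side is bounded below by a positive constant $c(K)$. The rational dilates of this interval cover $(0,\infty)$. So $\mathfrak m\ge c(K)$ almost everywhere, which proves \eqref{eq:rel}.
\end{proof}

\subsection{The two halves of the record}

\begin{proof}[Proof of the second claim of Theorem~\ref{th:record}]
Put $L_j=10^j$ and
\[
\Sigma_m=\frac1m\sum_{j=1}^m\tilde V_{L_j}(g)\overline{\tilde V_{L_j}(h)} .
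\]
In each term, the first factor is $\cY_+$-measurable and the second is $\cY_-$-measurable. We realize the product law by computing the second factors from an independent copy of the field and the noise. Under either law, Lemma~\ref{lem:V} allows us to replace $\tilde V$ by $V$ with an error that tends to zero in $L^1$.

The variables $V_{L_j}(g)$ and $V_{L_j}(h)$ are bounded in $L^4$, and they depend only on $Z_t$ for $\log(L_j/2)\le t\le\log(3L_j)$. By \eqref{eq:gap}, the covariance of the $i$th and $j$th terms decays geometrically in $|i-j|$, under either law. Hence $\Sigma_m$ converges in probability to the limit of the means of the terms. Under the product law, this limit is zero. Under the joint law, by \eqref{eq:two}, it is
\[
c_\chi\iint\frac{g(x)h(y)}{|x-y|^{2K}}\,dx\,dy>0 .
\]
Along a subsequence both convergences hold almost surely, so the two laws are mutually singular.
\end{proof}

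\section{Concluding remarks}\label{sec:end}

\subsection{The marginal point and strong measurements}

Our results leave two parts of the phase diagram undecided. At $K=1/2$, Theorem~\ref{th:cross} shows only that a crossover length, if there is one, grows faster than every power of $1/\lambda$. For $K>1/2$, the smallness of $\lambda$ is needed to start the induction.

\begin{question}
Does $\Var\E[N_L(f)\mid\cY]$ tend to zero for every $K\ge1/2$ and every fixed $\lambda>0$?
\end{question}

\subsection{Particle systems}

We have worked with the Gaussian liquid for which the prediction of \cite{GWA} was made. The proof of Theorem~\ref{th:decay} uses the field only through its radial Markov property and Lemma~\ref{lem:prior}, so it may extend to other critical states. A natural candidate is the ground state of the Calogero--Sutherland model. Its particle distribution is the circular $\beta$-ensemble, and its Luttinger parameter is $K=2/\beta$.

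\begin{question}
Let the circular $\beta$-ensemble, rescaled to unit density, be observed as in \eqref{eq:Y} with small $\lambda$. Are its macroscopic linear statistics asymptotically independent of the record for all $\beta<4$?
\end{question}

\appendix
\section{Definition of the field}\label{app}

Consider compactly supported signed measures $\gamma$ on the closed upper half-plane whose total variation on any disc of radius $r$ is at most $C_\gamma r$. Bounded densities on segments and on semicircles are of this kind. Write $[\gamma]$ for the total mass of $\gamma$.

The Neumann free field is the centered Gaussian process $\Phi(\gamma)$, indexed by such measures with $[\gamma]=0$, with covariance
\[
\E\,\Phi(\gamma)\Phi(\gamma')=-K\iint\bigl(\log|z-z'|+\log|z-\bar z'|\bigr)\gamma(dz)\gamma'(dz').
\]
On the real line, the kernel is $-2K\log|x-y|$. Fix a probability measure $\gamma_0$ in our class and an independent variable $\Theta$, uniform on $[0,2\pi)$. Define
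\[
\varphi(\gamma)=\Phi(\gamma-[\gamma]\gamma_0)+[\gamma]\Theta .
\]
The $\sigma$-algebra $\cA(U)$ is generated by the null sets and by the variables $e^{i\varphi(\gamma)}$, where $\gamma$ is carried by $U$ and $[\gamma]\in\Z$. If $\gamma$ is carried by $U$ and $[\gamma]=0$, then $\varphi(\gamma)$ itself is $\cA(U)$-measurable.

For $[\gamma]\in\Z\setminus\{0\}$ we have $\E e^{i\varphi(\gamma)}=0$. Hence the joint law of the generating variables does not depend on $\gamma_0$. It is invariant under horizontal translations and under adding a constant to $\varphi$.

We finally recall the standard radial decomposition (see, for example, \cite{DMS}). For $z=e^{t+i\theta}$ and $z'=e^{t'+i\theta'}$, the covariance kernel equals
\[
2K\Bigl(-\max(t,t')+\sum_{k\ge1}\frac{e^{-k|t-t'|}}k\cos k\theta\,\cos k\theta'\Bigr).
\]
Take $\gamma_0$ uniform on the unit semicircle. Comparing covariances, we obtain
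\[
\varphi(e^{t+i\theta})=\Theta+\sqrt{2K}\,B_t+\sum_{k\ge1}\sqrt{\frac{2K}k}\,\xi_k(t)\cos k\theta ,
\]
where the series converges in $L^2$ after integration against $\gamma$. Here $B$ is a two-sided standard Brownian motion, the $\xi_k$ are as in Subsection~\ref{ss:rad}, and all these processes are independent of each other and of $\Theta$. Put $\omega_t=\Theta+\sqrt{2K}B_t$ modulo $2\pi$.

The variables $\omega_t$ and $\xi_k(t)$ are recovered by integrating $\varphi$ over the semicircle of radius $e^t$. Conversely, the path $\omega$ on an interval determines its continuous lift up to a multiple of $2\pi$. This ambiguity does not affect $e^{i\varphi(\gamma)}$ when $[\gamma]\in\Z$. This proves \eqref{eq:annulus}.

\end{document}
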